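\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

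\begin{document}
\title[Weierstrass representations and Darboux integrability]{Weierstrass Representations and Darboux Integrability of Elliptic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the general solution of a smooth elliptic system can be expressed through holomorphic curves if and only if some prolongation of the system is Darboux integrable on a dense open set. This happens exactly when the system is, near every point, the quotient of a holomorphic system by a real Lie group. No symmetry, analyticity or regularity of derived flags is assumed. The quotient is locally unique. If the group has dimension $n$, then $\lfloor n/2\rfloor$ prolongations suffice, and this bound is optimal. As a consequence, the structure theorem of Fels and Ivey holds without its analyticity and Pfaffian hypotheses.
\end{abstract}
\maketitle
\tableofcontents

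\section{Introduction}

The formula of Weierstrass for minimal surfaces, and the formula
\[
u=\ln\frac{4|f'(z)|^2}{(1+|f(z)|^2)^2}
\]
for the Liouville equation $\Delta u+2e^u=0$, produce the general solution of an elliptic equation from holomorphic data. Fels and Ivey \cite{FI} accounted for a large class of such formulas by adapting the hyperbolic theory of Anderson, Fels and Vassiliou \cite{AFV}. They consider real-analytic elliptic decomposable systems whose derived flags have constant rank. Their main theorem says that such a system is Darboux integrable, with Pfaffian singular system, if and only if it is locally a quotient $\cE/G$. Here $\cE$ is the real version of a holomorphic Pfaffian system, and $G$ is a real form of a complex symmetry group $K$ that acts freely and transversely. See \cite{FI2} for a recent application, and \cite{McKay,Een} for earlier work on Darboux's method in the elliptic setting.

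That theorem characterizes the formulas which come from a free and transverse group action. Our goal is to characterize the systems that have a holomorphic solution formula of any kind. We show that a group is always present, and that its complexification becomes locally free and transverse after a controlled number of prolongations.

We work with elliptic distributions $(\cD,J)$. These encode, for instance, second-order elliptic PDE in the plane and their prolongations \cite[\S2]{FI}. By a solution we mean a $J$-holomorphic curve tangent to $\cD$. There are three increasingly restrictive ways to relate $(\cD,J)$ to a holomorphic distribution $E$ on a complex manifold $N$ by a smooth map $p:N\to M$.
\begin{itemize}
\item In a {\bf Weierstrass representation}, $p$ carries holomorphic integral curves of $E$ to solutions, and the solutions so obtained are general in the sense of jets.
\item In a {\bf holomorphic extension}, $p$ is a surjective submersion that maps $E$ isomorphically to $\cD_+$.
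\item In a {\bf quotient representation}, $p$ is moreover a principal bundle for a real group $G$ of holomorphic symmetries of $E$, whose generators are independent over $\C$.
\end{itemize}
The precise definitions are in \S\ref{sec:prelim}. In \S\ref{sec:rank} we attach to each point of $M$ a {\bf characteristic rank}, possibly infinite, which is computed by differentiation and linear algebra.

\subsection*{Comparison and Summary of Results}

\begin{thm}\label{main}
Let $(\cD,J)$ be a $C^\infty$ elliptic distribution on a connected manifold $M$ of dimension $m$. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $(\cD,J)$ has a Weierstrass representation.
\item The characteristic rank is bounded on $M$.
\item Every point has a neighborhood with a holomorphic extension.
\item Every point has a neighborhood with a quotient representation.
\item Some prolongation of $(\cD,J)$ is Darboux integrable on a dense open set.
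\end{enumerate}
When these conditions hold, we also have the following.
\begin{enumerate}[label=(\alph*)]
\item The characteristic rank is a constant $r$, equal to the least complex dimension of a Weierstrass representation. Any two quotient representations are locally isomorphic over their common domain. They have $\dim_\C N=r$ and $\dim G=n:=2r-m$, and the Lie algebra of $G$ is an invariant of $(\cD,J)$.
\item The prolongation of order $\lfloor n/2\rfloor$ is Darboux integrable on a dense open set. For every $n$ there is an example in which no lower prolongation is Darboux integrable on any open set.
\item $M$ has a canonical real-analytic structure in which $(\cD,J)$ is analytic. Smooth equivalences are analytic for these structures.
\end{enumerate}
\end{thm}

In particular, a holomorphic extension with fibers of real dimension $\nu$ forces Darboux integrability after $\lfloor\nu/2\rfloor$ prolongations. When no prolongation is needed, we obtain the theorem of \cite{FI} with its extra hypotheses removed.

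\begin{thm}\label{DI}
A $C^\infty$ elliptic decomposable system $\cI$ is Darboux integrable if and only if it is locally isomorphic to a quotient $\cE/G$, where
\begin{enumerate}[label=(\arabic*)]
\item $\cE$ is the real version of a holomorphic system $\cH$, generated by $1$-forms and $2$-forms, whose $1$-forms annihilate a bracket-generating distribution;
\item $G$ is a real form of a complex Lie group $K$ that acts freely, holomorphically and transversely as a symmetry group of $\cH$.
\end{enumerate}
If the singular system of $\cI$ is Pfaffian, then $\cH$ can be taken to be Pfaffian.
\end{thm}

Both theorems give local quotients, and Example \ref{ex:global} shows that a global quotient representation need not exist.

The closest precedents we know for (1)$\Rightarrow$(5) concern one scalar second-order equation in the plane. A classical theorem of Darboux and Goursat \cite[\S181]{Goursat}, restated in \cite[Theorem 2]{CI}, derives Darboux integrability at some finite order from a solution formula in two arbitrary functions. Startsev \cite{Sta} recently remarked that he knows no rigorous proof that explicit formulas yield integrals, and proved that two particular kinds of B\"acklund transformation preserve Darboux integrability. Clelland and Ivey \cite{CI} showed that one prolongation suffices for a hyperbolic Monge--Amp\`ere equation joined to the wave equation by a normal B\"acklund transformation with one-dimensional fibers. For general hyperbolic systems, Anderson and Fels \cite{AF} proved that Darboux integrability passes \emph{up} to integrable extensions, and obtained a uniqueness theorem for maximally compatible extensions. Here it must pass \emph{down}. The resulting invariance under arbitrary B\"acklund transformations is Corollary \ref{back}. A hyperbolic version of (1)$\Rightarrow$(4),(5) is given at the end of the paper.

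The proofs draw on several known ideas. For semilinear hyperbolic systems, Darboux integrability is equivalent to finite-dimensionality of the characteristic Lie algebras \cite{LSS,ZMHS}. Our rank is a geometric form of that dimension, and Step 3 of Proposition \ref{bound} follows a standard argument of that theory. We define the rank using free Lie algebroids \cite{Kap}, on the model of the Lie rank in nonlinear realization theory \cite{Fliess}. Its constancy in the smooth category is proved by the subharmonic function argument familiar from Rad\'o's theorem. Lemma \ref{drop} is a variant of the stabilization theorem for prolonged group actions \cite[Chapter 5]{Olver}.

\subsection*{Layout of the Paper}
Section \ref{sec:prelim} contains the definitions and a local existence result for solutions. In \S\ref{sec:red} we prove that quotients become Darboux integrable after $\lfloor n/2\rfloor$ prolongations. In \S\ref{sec:rank} we show that the characteristic rank is constant when it is bounded, and that a Weierstrass representation bounds it. In \S\ref{sec:conv} we construct the quotient representation and prove the two theorems. The closing remarks treat hyperbolic systems.

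\subsection*{Conventions}
Manifolds are smooth and second countable. Functions and vector fields are complex-valued unless stated otherwise, and repeated indices are summed. Besides the Newlander--Nirenberg theorem, we use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item A transitive real Lie algebroid over a contractible manifold $U$ is isomorphic to the algebroid of $G$-invariant vector fields on $U\times G$, for some connected Lie group $G$ \cite[\S8.2]{Mac}.
\item Let $\cD$ be bracket-generating on a connected manifold $M$, and let $S\subset M$ be closed. Suppose every vector of $\cD$ based in $S$ is the velocity of a smooth curve in $S$. Then $S$ is invariant under the flows of sections of $\cD$ \cite{Bony}, so $S=\emptyset$ or $S=M$ by Chow's theorem.
\item If $A$ is a smooth matrix function of one complex variable, then each of the equations $g_{\bar z}=gA$ and $g_z=gA$ has smooth invertible local solutions.
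\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Elliptic Distributions and Their Extensions}

\begin{defn}
An \emph{elliptic pair} on $M$ is a real distribution $\cD$ of rank $2d$ with a complex structure $J$ whose $\pm i$ eigenbundles satisfy $[\cD_+,\cD_-]\subset\cD\otimes\C$. It is an \emph{elliptic distribution} if $d\ge2$ and the iterated brackets of sections of $\cD$ span every tangent space.
\end{defn}

This is the definition in \cite{FI}, except that we allow $\cD=TM$ and impose no rank condition on derived systems. If $X_1,\dots,X_d$ is a local frame of $\cD_+$ and $Y_a=\ov{X_a}$, then
\begin{equation}\label{struct}
[Y_b,X_a]=\Gamma^c_{ba}X_c-\ov{\Gamma^c_{ab}}\,Y_c
\end{equation}
for some functions $\Gamma^c_{ba}$. A holomorphic distribution $E\subset T_{1,0}N$ defines an elliptic pair with $\cD_+=E$, and $\Gamma=0$ for its holomorphic frames.

We call $(\cD,J)$ \emph{Darboux integrable} if near each point there are $d$ functions $z^a$ that are annihilated by $\cD_-$ and have independent differentials on $\cD_+$. When $\cD_+^{(\infty)}$ has constant rank, this is equivalent to the condition $\cD_+^{(\infty)}\cap\cD_-=0$ of \cite{FI}, by the smooth complex Frobenius theorem \cite{Nir}. For the frame with $X_az^b=\delta_a^b$, the bracket $[Y_b,X_a]$ annihilates every $z^c$ and $\bar z^c$. So Darboux integrable distributions also have frames with $\Gamma=0$.

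\begin{defn}
An \emph{extension} is a surjective submersion $p:B\to M$ between manifolds with elliptic pairs that maps $\cD_+$ isomorphically to $\cD_+$ at each point. It is a \emph{holomorphic extension} if the pair on $B$ comes from a holomorphic distribution $E$.

A holomorphic extension $p:N\to M$ is a \emph{quotient representation} if
\begin{enumerate}[label={[\roman*]}]
\item $N$ is connected and the brackets of sections of $E$ span $T_{1,0}N$;
\item $p$ is a principal bundle for a real Lie group $G$ acting by biholomorphisms that preserve $E$;
\item if $Z_i+\ov{Z_i}$, $1\le i\le n$, is a basis of infinitesimal generators, then the holomorphic vector fields $Z_i$ are linearly independent over $\C$.
\end{enumerate}
We write $\fk$ for the complex Lie algebra spanned by the $Z_i$.
\end{defn}

Under an extension, a frame $X_a$ lifts to a frame that satisfies \eqref{struct} with coefficients $\Gamma\circ p$.

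\subsection{Solutions and Weierstrass Representations}

A \emph{solution} is a smooth map $\sigma$ from a neighborhood of $0\in\C$ to $M$ with $\sigma_z=u^aX_a(\sigma)$ for some functions $u^a$. By \eqref{struct}, equality of mixed partials gives
\begin{equation}\label{ueq}
u^c_{\bar z}=-\Gamma^c_{ba}(\sigma)\,\bar u^bu^a .
\end{equation}
Put $u_j=\partial_z^ju$. Over the domain $U$ of a frame, the \emph{$l$-jet} of $\sigma$ is
\[
\bigl(\sigma(0),u_0(0),\dots,u_{l-1}(0)\bigr)\in U_l:=U\times\C^{dl}.
\]
A change of frame acts on $U_l$ by a diffeomorphism. For almost complex manifolds, existence results like the next one go back to \cite{NW}.

\begin{lemma}\label{exist}
Every point of $U_l$ is the $l$-jet of a solution. Solutions lift locally through any extension.
\end{lemma}

\begin{proof}
We may assume $l\ge2$ and work in coordinates near a point $t\in U$. Let $\chi$ be a cutoff function supported in the unit disc and equal to $1$ near $0$. Let $\mathcal C$ be convolution with $1/\pi z$. For a $\C^d$-valued polynomial $h(z)$ of degree less than $l$, consider the equations
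\[
\sigma(z)=t+2\Re\int_0^1z\,u^a(sz)X_a(\sigma(sz))\,ds,\qquad
u^c=h^c-\mathcal C\bigl(\chi\,\Gamma^c_{ba}(\sigma)\bar u^bu^a\bigr)
\]
for $(\sigma,u)$ of class $C^l$ on the closed disc. For $h=0$ they are solved by $(t,0)$, where the linearization is triangular with identity diagonal. The implicit function theorem gives a solution for small $h$, smooth in $h$, with $u=h+O(|h|^2)$ in $C^l$. It satisfies \eqref{ueq} near $0$.

Let $\beta=d\sigma-2\Re(u^aX_a(\sigma)\,dz)$. The first equation says that $\beta$ annihilates the radial vector field. By \eqref{struct} and \eqref{ueq},
\[
d\beta=-2\Re\bigl(u^a\,DX_a(\beta)\wedge dz\bigr)
\]
near $0$, where $DX_a$ is the Jacobian matrix of $X_a$. Thus the angular component of $\beta$ satisfies a homogeneous linear ODE along each ray. It vanishes at the origin, so $\beta=0$. Elliptic bootstrapping in \eqref{ueq} shows that $\sigma$ is smooth. The jets obtained fill a neighborhood of $0$ in $\C^{dl}$, and replacing $\sigma(z)$ by $\sigma(\lambda z)$ gives all jets over $t$.

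For an extension $B\to M$, the vector fields $\partial_z+u^aX_a$ and $\partial_{\bar z}+\bar u^bY_b$ on $\sigma^*B$ commute, by \eqref{struct} and \eqref{ueq}. Their integral surfaces are lifts of $\sigma$.
\end{proof}

\begin{defn}\label{Wdef}
Let $N$ be a complex manifold, possibly disconnected, whose components have dimension at most $q$. Let $E$ be a holomorphic distribution on $N$. A smooth map $p:N\to M$ with $p_*E\subset\cD_+$ is a \emph{Weierstrass representation of dimension $q$} if the following holds. For every $l$ and every nonempty open set $U$ carrying a frame, the $l$-jets of the solutions $p\circ c$, where $c$ is a holomorphic integral curve of $E$ with $p(c(0))\in U$, do not form a null set in $U_l$.
\end{defn}

By Lemma \ref{exist}, this condition holds if every solution is locally of the form $p\circ c$. In particular it holds for holomorphic extensions. Derivatives of the holomorphic data, quadratures and solutions of holomorphic ODE may all occur among the coordinates on $N$.

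\subsection{Prolongation}\label{ss:prol}

Let $M^{(1)}=\mathbb P(\cD_+)$. An immersed solution $\sigma$ lifts to $\sigma^{(1)}=[\sigma_z]$. In the chart where a line is spanned by $e^aX_a$, with $e=(1,w^2,\dots,w^d)$, set
\[
\gamma^\alpha=-(\Gamma^\alpha_{ba}-w^\alpha\Gamma^1_{ba})\,\bar e^be^a,\qquad
X=e^aX_a+\ov{\gamma^\alpha}\,\partial_{\bar w^\alpha}.
\]
By \eqref{ueq} we have $\sigma^{(1)}_z=u^1X+w^\alpha_z\partial_{w^\alpha}$. Lemma \ref{exist} then shows that the span $\cD^{(1)}_+$ of $X$ and the $\partial_{w^\alpha}$ is independent of the frame. The bracket $[\ov X,X]$ projects to $(\Gamma^1_{ba}\bar e^be^a)\,e^cX_c$ minus its conjugate. The bracket $[\partial_{w^\alpha},\ov X]$ is vertical, and $[\partial_{w^\alpha},X]$ projects to $X_\alpha$. Hence $\cD_+^{(1)}$ defines an elliptic distribution with the same $d$, the \emph{prolongation}. For PDE in the plane it is the usual one. Iterating gives $M^{(k)}$.

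The formulas have the following immediate consequences. A solution in $M^{(1)}$ with immersed projection is the lift of that projection. The point $\sigma^{(k)}(0)$ depends continuously on the $k$-jet of $\sigma$. An extension prolongs to an extension. A holomorphic distribution $E$ prolongs to the holomorphic distribution on $\mathbb P(E)$ whose fiber at $\ell$ is the preimage of $\ell$. In particular, quotient representations prolong to quotient representations with the same group.

\section{Symmetry Reduction and Prolongation}\label{sec:red}

\subsection{The Order of Darboux Integrability}

Let $p:N\to M$ be a quotient representation of an elliptic distribution, with $\dim G=n$. For $\zeta\in N$ put
\[
\fk_\zeta=\{Z\in\fk\mid Z(\zeta)\in E_\zeta\}.
\]

\begin{lemma}\label{crit}
If $\fk_\zeta=0$, then $M$ is Darboux integrable near $p(\zeta)$. If $M$ is Darboux integrable near $p(\zeta)$, then every $Z\in\fk_\zeta$ vanishes at $\zeta$.
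\end{lemma}

\begin{proof}
If $\fk_\zeta=0$, then near $\zeta$ the $Z_i$ span an involutive holomorphic distribution that meets $E$ trivially. It has $d$ holomorphic first integrals whose differentials are independent on $E$, and these descend to the required functions $z^a$.

Conversely, given the $z^a$, the functions $z^a\circ p$ are annihilated by $\ov E$, hence by its brackets, so they are holomorphic. Being $G$-invariant, they are annihilated by $\fk$. Their differentials are independent on $E$, which gives the second claim.
\end{proof}

\begin{lemma}\label{drop}
For $\ell\in\mathbb P(E_\zeta)$ in a dense open subset of $N^{(1)}$, we have $\dim\fk_\ell\le\max(0,\dim\fk_\zeta-1)$.
\end{lemma}

\begin{proof}
We have $\fk_\ell=\{Z\mid Z(\zeta)\in\ell\}\subset\fk_\zeta$. Both dimensions are upper semicontinuous, so they are locally constant on a dense open set. Suppose that on some open set they are constant, equal and nonzero. Then for $\zeta$ in an open set and $Z\in\fk_\zeta$, the vector $Z(\zeta)$ lies in two different lines, so it is zero.

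Let $(f^i)$ be a holomorphic section of the bundle $\fk_\zeta$, so that $f^iZ_i=0$. For a holomorphic section $W$ of $E$,
\[
0=[W,f^iZ_i]=(Wf^i)Z_i+f^i[W,Z_i],
\]
and the last term lies in $E$. Hence $(Wf^i)$ is again a section of $\fk_\zeta$. Since $E$ is bracket-generating, the subspace $\fk_\zeta\subset\fk$ is locally independent of $\zeta$. A nonzero element of $\fk$ then vanishes on an open set, which is impossible.
\end{proof}

\begin{thm}\label{order}
The prolongation $M^{(k)}$ with $k=\lfloor n/2\rfloor$ is Darboux integrable on a dense open set.
\end{thm}

\begin{proof}
Since $p_*$ is injective on $E\oplus\ov E$, the complex subspace $\fk_\zeta$ meets the real span of the $Z_i$ trivially. Hence $\dim\fk_\zeta\le n/2$. Apply Lemma \ref{drop} $k$ times, and then Lemma \ref{crit}.
\end{proof}

\subsection{An Example}

\begin{example}\label{ex:sharp}
Given $n\ge1$, let $h=\lceil n/2\rceil$. Let $N$ be the part of the holomorphic jet space $J^h(\C,\C)$ where $\Im z>0$, with coordinates $z,w_0,\dots,w_h$ and contact distribution $E$. The group $G$ of real polynomials $f$ of degree less than $n$ acts by $w_j\mapsto w_j+f^{(j)}(z)$. A real polynomial that vanishes to order $h$ at $z$ also does so at $\bar z$, so it is zero if it belongs to $G$. The action is therefore free, proper and transverse to $E\oplus\ov E$, and $N\to N/G$ is a quotient representation.

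The prolongation $N^{(k)}$ contains the corresponding part of $J^{h+k}(\C,\C)$ as a dense open set. If $k<\lfloor n/2\rfloor$, then $h+k<n$. The polynomial $(z-z_0)^{h+k}$ then gives an element of $\fk$ whose value over $z_0$ is a nonzero multiple of $\partial_{w_{h+k}}\in E^{(k)}$. By Lemma \ref{crit}, $(N/G)^{(k)}$ is not Darboux integrable on any open set. So Theorem \ref{order} is optimal for every $n$.
\end{example}

\section{The Characteristic Rank}\label{sec:rank}

\subsection{Definition and Basic Identities}\label{ss:alg}

In this subsection $(\cD,J)$ is any elliptic pair. Let $U$ be a coordinate ball, with coordinates $t^i$ and frame $X_a$, and let $\cA=C^\infty(U,\C)$. Let $\cU$ be the associative algebra generated by $\cA$ and symbols $x_a,y_b$, subject to
\begin{equation}\label{rel}
[x_a,f]=X_af,\qquad[y_b,f]=Y_bf,\qquad[y_b,x_a]=\Gamma^c_{ba}x_c-\ov{\Gamma^c_{ab}}\,y_c .
\end{equation}
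It has a conjugation that exchanges $x_a$ and $y_a$.

\begin{lemma}\label{pbw}
The products $x_Iy_B$, where $I$ and $B$ are words, form a basis of $\cU$ as a left $\cA$-module.
\end{lemma}

\begin{proof}
They span, by \eqref{rel}. For independence, consider the vector space $\bigoplus_{I,B}\cA$, whose elements we write as sums of symbols $x_Ify_B$. Let $x_a$ act by concatenation. For empty $I$ set
\[
g\cdot(fy_B)=(gf)y_B,\qquad y_b\cdot(fy_B)=fy_{bB}+(Y_bf)y_B.
\]
Extend first the action of $g\in\cA$, and then that of $y_b$, by induction on $|I|$:
\begin{align*}
g\cdot(x_aw)&=x_a(g\cdot w)-(X_ag)\cdot w,\\
y_b\cdot(x_aw)&=x_a(y_b\cdot w)+\Gamma^c_{ba}\cdot(x_cw)-\ov{\Gamma^c_{ab}}\cdot(y_c\cdot w).
\end{align*}
The Leibniz rule shows that this is an action of $\cA$. The first and third relations in \eqref{rel} hold by construction. The operators $C_b(f)=[y_b,f]-Y_bf$ vanish when $I$ is empty, and the Jacobi identity together with \eqref{struct} gives
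\[
[C_b(f),x_a]=-\ov{\Gamma^c_{ab}}\,C_c(f)-C_b(X_af).
\]
So they vanish by induction, and we have a $\cU$-module. Acting on the symbol $1$ shows that $\cU=\bigoplus x_I\cA y_B$ with each summand isomorphic to $\cA$. Moving functions to the left is a triangular change.
\end{proof}

Let $\cF_+^k$ be the left $\cA$-span of the iterated commutators of at most $k$ of the $x_a$. Let $\cF_+=\bigcup\cF^k_+$, and let $\cF_-$ be its conjugate. By Lemma \ref{pbw}, $\cF_+$ is the tensor product of $\cA$ with the free Lie algebra on the $x_a$, and $\cF_+\cap\cF_-=0$. Induction with the Jacobi identity gives $[y_b,\cF_+^k]\subset\cF_+^k\oplus\cF_-^1$. So we may write
\begin{equation}\label{nabla}
[y_b,\xi]=\nabla_b\xi+\Delta^c_b(\xi)\,y_c,\qquad\xi\in\cF_+,
\end{equation}
where $\nabla_b$ preserves each $\cF^k_+$ and $\Delta_b^c:\cF_+\to\cA$ is $\cA$-linear. It follows that $\cF=\cF_+\oplus\cF_-$ is closed under commutators. It is a Lie algebroid of infinite rank, with anchor $\rho(\xi)f=[\xi,f]$. The $\cF_+$ component of the Jacobi identity reads
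\begin{equation}\label{jac}
\nabla_b[\xi,\eta]=[\nabla_b\xi,\eta]+[\xi,\nabla_b\eta]+\Delta^c_b(\xi)\nabla_c\eta-\Delta^c_b(\eta)\nabla_c\xi .
\end{equation}

Put $\cL_a\xi=[x_a,\xi]$. Extend $\nabla_b$ and $\cL_a$ to $\cA$-linear forms on $\cF_+$ by the Leibniz rule, so that $(\nabla_b\omega)(\xi)=Y_b(\omega(\xi))-\omega(\nabla_b\xi)$, and likewise for $\cL_a$. Each $f\in\cA$ defines a form $\partial f(\xi)=\rho(\xi)f$.

\begin{defn}
Let $\cW^k$ be the $\cA$-module generated by the forms $\nabla_{b_1}\cdots\nabla_{b_j}\partial t^i$ with $j\le k$, and let $\cW=\bigcup\cW^k$. The \emph{characteristic rank} $r(t)$ is the supremum of the sizes of the minors $\det(\omega_i(\xi_j))$, with $\omega_i\in\cW$ and $\xi_j\in\cF_+$, that are nonzero at $t$.
\end{defn}

The relations \eqref{rel} only say that a section of $\cD_+$ and a section of $\cD_-$ have their usual bracket. Also, $\cW$ is the smallest $\nabla$-stable module containing all $\partial f$. Hence $r$ does not depend on the frame or the coordinates, and it is a lower semicontinuous function on $M$.

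From \eqref{nabla} we get
\begin{equation}\label{df}
\nabla_b\partial f=\partial(Y_bf)+(Y_cf)\Delta^c_b,\qquad\cL_a\partial f=\partial(X_af).
\end{equation}
In particular $\Delta^c_b\in\cW^1$. Taking $x_a$ as the first argument in \eqref{jac} gives
\begin{equation}\label{comm}
[\nabla_b,\cL_a]\xi=\Gamma^c_{ba}\cL_c\xi-\ov{\Gamma^c_{ab}}\,\nabla_c\xi-R^c_{ba}(\xi)x_c,
\qquad R^c_{ba}=\partial\Gamma^c_{ba}+\Gamma^c_{ea}\Delta^e_b\in\cW^1.
\end{equation}
Dually, $[\nabla_b,\cL_a]\omega=\Gamma^c_{ba}\cL_c\omega-\ov{\Gamma^c_{ab}}\,\nabla_c\omega+\omega(x_c)R^c_{ba}$. Induction on $k$ now yields
\begin{equation}\label{LW}
\cL_a\cW^k\subset\cW^k .
\end{equation}

\begin{lemma}\label{ext}
\begin{enumerate}[label=(\arabic*)]
\item If $\Gamma=0$ for some frame, then $\cW=\cW^0$. Thus $r\le\dim M$ for a Darboux integrable distribution, and $r\le\dim_\C N$ for a holomorphic one.
\item Let $p:B\to M$ be an extension with $\nu$-dimensional fibers. Then $\cW_B$ is generated by $\cW^0_B$ and $p^*\cW_M$, and $r_M\circ p\le r_B\le r_M\circ p+\nu$.
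\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $\Delta=0$, so \eqref{df} applies. In (2) use the lifted frame. Then $\cF_+$, $\nabla_b$ and $\Delta^c_b$ on $B$ are pulled back from $M$. By \eqref{df}, the module generated by $\cW^0_B$ and $p^*\cW_M$ is $\nabla$-stable, so it equals $\cW_B$. Locally $\cW^0_B$ is generated by $p^*\cW_M^0$ and $\nu$ further forms.
\end{proof}

\subsection{Constancy of the Rank}

\begin{prop}\label{const}
If the characteristic rank of a smooth elliptic distribution on a connected manifold is bounded, then it is constant.
\end{prop}

\begin{proof}
Let $r$ be the maximum value, and let $S$ be the closed set where the rank is less than $r$. We will show that a solution $\sigma$, defined on a small disc and with $\sigma(0)\in S$, lies in $S$. Then Lemma \ref{exist} and (F2) give $S=\emptyset$. In this proof all minors have size $r$.

The modules $\cW$ and $\cF_+$ are stable under $\nabla_b$ and $\cL_a$. So the ideal generated by the minors is stable under $X_a$ and $Y_b$. Hence every minor, pulled back by $\sigma$, vanishes to infinite order at $0$. Fix $k$. The set of points of the disc where all minors formed from $\cW^k$ and $\cF^k_+$ vanish to infinite order is closed and contains $0$. It suffices to prove that it is open.

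Pull the modules back by $\sigma$. They carry operators $D=u^a\cL_a$ and $\ov D=\bar u^b\nabla_b$, which act on coefficients as $\partial_z$ and $\partial_{\bar z}$. By \eqref{ueq} and \eqref{comm},
\begin{equation}\label{curv}
[\ov D,D]\xi=-R^c(\xi)x_c,\qquad R^c=\bar u^bu^aR^c_{ba}.
\end{equation}
Now $\ov D$ preserves $\cF^k_+$, and $D$ preserves $\cW^k$ by \eqref{LW}. Both modules are finitely generated. By (F3), near a given point $z_0$ they have generators satisfying $\ov D\xi=0$ and $D\omega=0$ respectively. Take $r$ generators of each kind, and put $H=(\omega_i(\xi_j))$ and $\tau=\det H$. Then
\begin{gather*}
H_z=\bigl(\omega_i(D\xi_j)\bigr),\qquad H_{\bar z}=\bigl((\ov D\omega_i)(\xi_j)\bigr),\\
H_{z\bar z}=\bigl((\ov D\omega_i)(D\xi_j)-\omega_i(x_c)R^c(\xi_j)\bigr).
\end{gather*}
Where $\tau\ne0$ the pairing has rank exactly $r$, so
\[
\omega(\xi)=\omega(\xi_j)\,(H^{-1})^{ji}\,\omega_i(\xi)\qquad\text{for all }\omega\in\cW,\ \xi\in\cF_+.
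\]
Applying this twice gives $\bigl((\ov D\omega_i)(D\xi_j)\bigr)=H_{\bar z}H^{-1}H_z$ and then
\[
(\log\tau)_{z\bar z}=\operatorname{tr}\bigl(H^{-1}H_{z\bar z}-H^{-1}H_{\bar z}H^{-1}H_z\bigr)=-R^c(x_c).
\]
The right-hand side is smooth on the whole disc, including the zeros of $\tau$. So for large $C$, the function $v=\log|\tau|+C|z|^2$ is subharmonic near $z_0$ wherever it is finite. It is upper semicontinuous, so it is subharmonic near $z_0$ or identically $-\infty$ there.

In the first case $\max_{|z-z_0|=s}v$ is a finite, increasing, convex function of $\log s$. It is therefore at least $C'\log s$ for some $C'$ and all small $s$, and $\tau$ does not vanish to infinite order at $z_0$. So if $\tau$ vanishes to infinite order at $z_0$, it vanishes near $z_0$. These finitely many functions $\tau$ generate all the minors formed from $\cW^k$ and $\cF^k_+$, which proves openness.
\end{proof}

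\subsection{The Rank of a System with a Weierstrass Representation}

\begin{prop}\label{bound}
If $(\cD,J)$ has a Weierstrass representation of dimension $q$, then $r\le q$ everywhere.
\end{prop}

\begin{proof}
\emph{Step 1: the action of $\cF_+$ on jets.}
Let $\cP^k=\cA[\bar u_0,\dots,\bar u_{k-1}]$ and $\cP=\bigcup\cP^k$. The derivative $\partial_{\bar z}$ along solutions is represented by the derivation $\ov T$ of $\cP$ with $\ov Tf=\bar u_0^bY_bf$ and $\ov T\bar u_j=\bar u_{j+1}$. Extend $X_a$ to a derivation $\hat x_a$ of $\cP$ by
\[
\hat x_a\bar u_0^c=-\ov{\Gamma^c_{ab}}\,\bar u^b_0,\qquad
\hat x_a\bar u_{j+1}=\ov T\hat x_a\bar u_j-\bar u_0^b\,\Gamma^c_{ba}\,\hat x_c\bar u_j .
\]
It preserves each $\cP^k$. By \eqref{ueq} and induction on $j$,
\begin{equation}\label{dz}
\partial_zg=u^a_0\,\hat x_ag\quad\text{along every solution, for }g\in\cP.
\end{equation}
By freeness, $x_a\mapsto\hat x_a$ extends to an $\cA$-linear, bracket-preserving map $\xi\mapsto\hat\xi$ on $\cF_+$. We claim that
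\begin{equation}\label{Tbar}
[\ov T,\hat\xi]=\bar u_0^b\,\widehat{\nabla_b\xi}.
\end{equation}
For $\xi=x_a$ this follows from the definitions and \eqref{struct}. If \eqref{Tbar} holds for $\xi$, then applying it to elements of $\cA$ gives $\hat\xi\bar u^c_0=\Delta^c_b(\xi)\bar u^b_0$. With \eqref{jac}, this shows that the set of $\xi$ satisfying \eqref{Tbar} is closed under brackets. It is also an $\cA$-module, so the claim follows.

\emph{Step 2: all minors $\det(\hat\xi_ig_j)$ of size $q+1$, with $g_j\in\cP$, vanish identically.}
Fix $k$ and let $l=\max(k,2q+1)$. Cover $p^{-1}(U)$ by countably many charts $N_0$ with holomorphic coordinates $\zeta$ and holomorphic frames $W_i$ of $E$. An integral curve satisfies $c_z=v^iW_i$ with $v$ holomorphic, and the values $v_j=\partial_z^jv$ at $0$ are arbitrary. On functions of $\zeta,v_j$ and their conjugates, $\partial_z$ is represented by
\[
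T=v_0^iW_i+\sum_jv^i_{j+1}\,\partial/\partial v^i_j .
\]
Let $P$ send $(\zeta,v_0,v_1,\dots)$ to the jet of $p\circ c$. Then $P^*u_j$ is a polynomial in $v_0,\dots,v_j$ with coefficients in $C^\infty(N_0)$, and $TP^*u_j=P^*u_{j+1}$.

By Definition \ref{Wdef} and Sard's theorem, the map on $l$-jets is a submersion on some open set $O$. There the $dl$ forms $P^*du^a_j$, $j<l$, are independent. They lie in the span of $d\zeta,d\bar\zeta,dv$. Hence
\begin{equation}\label{corank}
\text{the forms $P^*du^a_j$, $j<l$, have rank at least $dl-2q$ modulo $d\zeta,d\bar\zeta$.}
\end{equation}

Let $g^\mu$ denote the functions $t^i$ and $\bar u^a_j$ with $j<k$. Then $P^*dg^\mu$ lies in the span of $d\zeta,d\bar\zeta,d\bar v$. Shrink $O$ so that the matrix $(\partial P^*g^\mu/\partial\zeta)$ has constant rank. Let $(\alpha_\mu)$ be a smooth linear relation among its rows, and put
\[
\theta=\alpha_\mu P^*dg^\mu,\qquad h_a=\alpha_\mu P^*(\hat x_ag^\mu).
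\]
The form $\theta$ lies in the span of $d\bar\zeta,d\bar v$. So do all its Lie derivatives $\mathrm L_T^j\theta$, because $T\bar\zeta=T\bar v=0$. On the other hand, \eqref{dz} gives
\[
\mathrm L_T^{j+1}\theta\equiv h_a\,P^*du^a_j\mod\ P^*dg^\mu,\ P^*du_0,\dots,P^*du_{j-1}.
\]
If $(h_a)\ne0$ at a point, then taking $j=0,\dots,l-1$ gives $l>2q$ independent relations among the $P^*du^a_j$ modulo $d\zeta,d\bar\zeta$. This contradicts \eqref{corank}, so $h_a=0$.

Thus the column $(P^*\hat x_ag^\mu)_\mu$ satisfies every linear relation among the rows of $(\partial P^*g^\mu/\partial\zeta)$. So there are smooth vector fields $\tilde x_a$ on $O$, in the span of the $\partial/\partial\zeta$, with $\tilde x_aP^*g=P^*\hat x_ag$ for $g=g^\mu$, and hence for all $g\in\cP^k$. Their brackets lie in the same span and satisfy the corresponding identities. Therefore minors of size $q+1$ with $g_j\in\cP^k$ vanish on the open set $P(O)\subset U_l$. They are polynomials in the $\bar u_j$, so their coefficients vanish on an open subset of $U$. The argument applies to every open subset of $U$, so the coefficients vanish identically.

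\emph{Step 3: conclusion.}
In any nonempty open subset of $U$, choose a minor $\delta=\det(\hat\xi_ig_j)$ that is not identically zero and whose size $s\le q$ is maximal. Work on the product of an open set $U'$ and a ball in the variables $\bar u$, on which $\delta\ne0$. Each $\xi\in\cF_+$ satisfies $\hat\xi=c^i(\xi)\hat\xi_i$ for unique coefficients $c^i(\xi)$. By Cramer's rule they are rational in $\bar u_0,\dots,\bar u_j$, for some $j$ independent of $\xi$. Applying \eqref{Tbar} gives
\begin{equation}\label{ceq}
\ov Tc^i(\xi)=\bar u_0^b\bigl(c^i(\nabla_b\xi)-c^e(\xi)\,c^i(\nabla_b\xi_e)\bigr).
\end{equation}
The right-hand side does not involve $\bar u_{j+1}$, so no $c^i(\xi)$ depends on $\bar u_j$. By descending induction on $j$, the $c^i(\xi)$ are functions on $U'$.

The $c^i$ are therefore linear forms on $\cF_+$ over $U'$. Equation \eqref{ceq} says that $\nabla_bc^i=-c^i(\nabla_b\xi_e)\,c^e$, and we also have $\partial f=(\rho(\xi_i)f)\,c^i$. So $\cW$ is contained in the span of $c^1,\dots,c^s$, and $r\le q$ on $U'$. Thus $r\le q$ on a dense set, and everywhere by lower semicontinuity.
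\end{proof}

\section{Construction and Uniqueness of the Quotient}\label{sec:conv}

\subsection{Constructing the Extension}

\begin{thm}\label{build}
Suppose an elliptic distribution has constant finite characteristic rank $r$. Then every coordinate ball $U$ carrying a frame has a quotient representation $p:N\to U$ with $\dim_\C N=r$ and $\dim G=2r-m$.
\end{thm}

\begin{proof}
Let $\cN\subset\cF_+$ be the annihilator of $\cW$. As the rank is constant, $\cF_+/\cN$ is the module of sections of a complex vector bundle $L$ of rank $r$, and $\cW$ spans $L^*$. The anchor vanishes on $\cN$, so $\cD_+$ is a sub-bundle of $L$. By \eqref{LW} we have $[x_a,\cN]\subset\cN$. Since $\cW$ is $\nabla$-stable and contains $\Delta^c_b$, equation \eqref{nabla} gives $[y_b,\cN]\subset\cN$. Hence $\cN$ and $\ov\cN$ are ideals of $\cF$, and $L\oplus\ov L$ is a complex Lie algebroid with a conjugation. Its real elements form a Lie algebroid of rank $2r$, which is transitive because $\cD$ is bracket-generating.

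By (F1), the sections of $L\oplus\ov L$ are the $G$-invariant complex vector fields on $N=U\times G$, for a connected group $G$ of dimension $2r-m$. The sub-bundle $p^*L$ of $TN\otimes\C$ is involutive and complementary to its conjugate. By the Newlander--Nirenberg theorem it is $T_{1,0}N$ for a $G$-invariant complex structure.

Let $E=p^*\cD_+\subset T_{1,0}N$. The conjugate of \eqref{nabla} gives $[\ov L,\cD_+]\subset\cD_+\oplus\ov L$, so $E$ is holomorphic. It is $G$-invariant, its brackets span $T_{1,0}N$ by construction, and $p_*$ maps it isomorphically to $\cD_+$.

It remains to show that the $Z_i$ are independent over $\C$. Suppose that $Z=a^jZ_j$ and $iZ=b^jZ_j$ with $a^j,b^j$ real. The real and imaginary parts of $Z$ are then vertical, so $Z$ is annihilated by every $\partial f$. On $T_{1,0}N=p^*L$, the operator $\nabla_b$ is the $\bar\partial$-derivative along the lift of $Y_b$. As $Z$ is holomorphic, it is annihilated by all of $\cW$. Hence $Z=0$, and $a=b=0$.
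\end{proof}

\subsection{Uniqueness and the Vessiot Algebra}

\begin{prop}\label{uniq}
Let $p:N\to U$ be as in Theorem \ref{build}. Let $p':N'\to U$ be a holomorphic extension whose distribution $E'$ is bracket-generating, and suppose $p'(\zeta')=p(\zeta)$. Then there is a unique germ of a holomorphic submersion $\phi:N'\to N$ with $\phi(\zeta')=\zeta$, $p\circ\phi=p'$ and $\phi_*E'=E$. If $p'$ is a quotient representation, then $\phi$ is a local biholomorphism and identifies the two Lie algebras of infinitesimal generators.
\end{prop}

\begin{proof}
The lifted frames satisfy \eqref{rel}, so each $\xi\in\cF$ defines vector fields $\xi'$ on $N'$ and $\xi^N$ on $N$. Those with $\xi\in\cF_+$ span the $(1,0)$ tangent spaces. By Lemma \ref{ext}, $p'^*\cW\subset\cW^0_{N'}$. So if $\xi\in\cF_+$ and $\xi'$ vanishes at a point, then $\xi$ is annihilated by $\cW$ at the image of that point, and $\xi^N$ vanishes on the corresponding fiber. The same holds for $\cF_-$.

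The fields $(\xi',\xi^N)$ on $N'\times_UN$ therefore span a distribution that projects isomorphically to $TN'\otimes\C$. It is involutive and stable under conjugation. Its leaf through $(\zeta',\zeta)$ is the graph of a map $\phi$ with $\phi_*\xi'=\xi^N$, which has the stated properties. Any map with those properties relates $\xi'$ to $\xi^N$, so it equals $\phi$.

Now let $p'$ be a quotient representation with generators $Z_i+\ov{Z_i}$. Let $V$ be a holomorphic section of $\ker\phi_*$. It is vertical, so $V=f^i(Z_i+\ov{Z_i})$ for smooth functions $f^i$. If $W$ is a holomorphic section of $E'$, then
\[
0=[\ov W,V]=(\ov Wf^i)(Z_i+\ov{Z_i})+f^i[\ov W,\ov{Z_i}].
\]
The first term is vertical and the second lies in $\ov{E'}$, so $\ov Wf^i=0$. Thus the $f^i$ are holomorphic. The $(0,1)$ part of $V$ vanishes, so $f^i(\zeta_1)\ov{Z_i(\zeta_2)}=0$ in local coordinates whenever $\zeta_1=\zeta_2$. By polarization this holds for all nearby $\zeta_1,\zeta_2$. Independence of the $Z_i$ gives $f^i=0$, so $\phi$ is a local biholomorphism.

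Finally, the generators are exactly the real vertical fields that commute with all $\xi'$. Indeed they do commute, they take every vertical value, and a commuting field is determined locally by its value at one point. This description is preserved by $\phi$.
\end{proof}

On a connected manifold, the Lie algebra $\fg$ of $G$ is thus well defined up to isomorphism. It is unchanged by prolongation. For Darboux integrable systems it is the Vessiot algebra of \cite[\S4]{FI}.

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{bound} gives (1)$\Rightarrow$(2). Proposition \ref{const} and Theorem \ref{build} give (2)$\Rightarrow$(4), and (4)$\Rightarrow$(3) is trivial. Under (3) the rank is locally bounded by Lemma \ref{ext}. It is then locally constant by Proposition \ref{const}, which gives (2). Under (2) the groups in Theorem \ref{build} all have dimension $n=2r-m$, so Theorem \ref{order} gives (5) and the first part of (b).

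Assume (5), and let $O\subset M^{(k)}$ be the dense open set. By Lemma \ref{ext} and the implication (2)$\Rightarrow$(4), $O$ is covered by countably many holomorphic extensions of bounded dimension. Let $N$ be their disjoint union and $p:N\to O\to M$ the composite map.

By induction on $k$, the projection $\cD_+^{(k)}\to\cD_+$ is nonzero on a dense open set. So, given a nonempty open set $U\subset M$, Lemma \ref{exist} provides a solution in $O$ whose projection $\sigma$ is immersed and starts in $U$. By \S\ref{ss:prol}, this solution is $\sigma^{(k)}$. Every solution whose $k$-jet is close to that of $\sigma$ also has its $k$-th lift starting in $O$, and so it lifts to $N$. By Lemma \ref{exist}, the $l$-jets of these solutions fill an open subset of $U_l$. This proves (1).

For (a), a countable disjoint union of the representations in Theorem \ref{build} is a Weierstrass representation of dimension $r$. The other claims are Propositions \ref{bound} and \ref{uniq}. Example \ref{ex:sharp} completes (b).

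For (c), the fibers of a quotient representation form a real-analytic foliation, and $G$ acts by analytic maps. Analytic local transversals therefore give an analytic atlas on the base, in which $\cD$ and $J$ are analytic. By Proposition \ref{uniq}, these atlases agree on overlaps and are preserved by equivalences.
\end{proof}

Recall from \cite{FI} that an \emph{elliptic decomposable system} $\cI$ is a differential ideal of the following form. There are an elliptic distribution $(\cD,J)$ and a sub-bundle $Q\subset\Lambda^2\cD_+^*$ such that a form lies in $\cI\otimes\C$ exactly when its restriction to $\cD$ lies in the ideal generated by $Q$ and $\ov Q$. The \emph{singular system} is generated by $\cI$ and the annihilator of $\cD_-$. The \emph{real version} of a holomorphic system is generated by the real and imaginary parts of its forms, and $\cE/G$ consists of the forms whose pullbacks lie in $\cE$.

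\begin{proof}[Proof of Theorem \ref{DI}]
A quotient as in the statement is Darboux integrable by Lemma \ref{crit}.

Conversely, let $\cI$ be Darboux integrable, and choose a frame with $\Gamma=0$. By Lemma \ref{ext} and Proposition \ref{const}, Theorem \ref{build} applies. Since $\cW=\cW^0$, the map $p_*$ is injective on $T_{1,0}N$, and so also on $T_{0,1}N$. The image of $T_{1,0}N$ is annihilated by the $d\bar z^a$, so it meets $\cD_-$ trivially. Therefore
\begin{equation}\label{inj}
p_*:T_{1,0}N/E\longrightarrow(TM/\cD)\otimes\C\quad\text{is injective.}
\end{equation}
If $c^iZ_i\in\fk_\zeta$, then $c^iZ_i(\zeta)=0$ by Lemma \ref{crit}. So $c^i\ov{Z_i}(\zeta)$ is vertical and of type $(0,1)$, hence zero. Thus $c^i(Z_i+\ov{Z_i})(\zeta)=0$, and $c=0$. This shows that $\fk$ is pointwise independent and transverse to $E$.

Let $\cE\otimes\C$ consist of the forms on $N$ whose restrictions to $E\oplus\ov E$ lie in the ideal generated by $p^*Q$ and its conjugate. Then $\cE/G=\cI$. The ideal $\cE\otimes\C$ is generated by $p^*\cI$, the holomorphic $1$-forms $\theta$ annihilating $E$, and their conjugates. By \eqref{inj}, such a $\theta$ agrees on $T_{1,0}N$ with a combination of pullbacks of $1$-forms of $\cI$. Hence $d\theta|_E=-\theta([\,\cdot\,,\cdot\,])$ lies in $p^*Q$, and $\cE$ is closed under $d$.

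Next we show that $p^*Q$ is holomorphic. Extend a section of $Q$ to a $2$-form $\Omega$ in $\cI\otimes\C$ whose interior product with $\cD_-$ vanishes. Then
\[
d\Omega(Y_b,X_a,X_c)=Y_b\bigl(\Omega(X_a,X_c)\bigr).
\]
Since $d\Omega\in\cI\otimes\C$, the bundle $Q$, written in components, is stable under differentiation by the $Y_b$. The brackets of the lifted $Y_b$ span $T_{0,1}N$ and commute with the lifted $X_a$. So the lifted frame is holomorphic, and so is $p^*Q$. Consequently $\cE$ is the real version of the system $\cH$ of its holomorphic forms, and $\cH$ is generated by $1$-forms and $2$-forms. Being holomorphic and $G$-invariant, $\cH$ is $\fk$-invariant.

Let $K$ be the simply connected complex group with Lie algebra $\fk$. Locally $N$ is a neighborhood of a point $(s,e)$ in a product $\Sigma\times K$, with $\fk$ generating right translations. By invariance, $\cH$ extends to $\Sigma\times K$. Replace $G$ by the real form of $K$ with Lie algebra $\fg$. The fibers of $\Sigma\times K\to\Sigma\times K/G$ agree locally with those of $p$, which gives the required quotient.

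Finally, suppose the singular system is Pfaffian. After conjugation, this says that $Q$ is spanned by the forms $\theta([\,\cdot\,,\cdot\,])$, with $\theta$ annihilating $\cD_+$. Pulling back to $N$ shows that $\cH$ is Pfaffian.
\end{proof}

\subsection{B\"acklund Transformations}

\begin{cor}\label{back}
Let $M_1$ and $M_2$ be connected manifolds with elliptic distributions. Let $B\to M_1$ and $B\to M_2$ be extensions from one elliptic pair, with fibers of dimensions $\nu_1$ and $\nu_2$. If $M_1$ satisfies the conditions of Theorem \ref{main}, then so does $M_2$. The dimensions of their Vessiot algebras satisfy $n_2\le n_1+\nu_1+\nu_2$.
\end{cor}

\begin{proof}
Lemma \ref{ext} gives $r_2\le r_1+\nu_1$. Now use $n_i=2r_i-m_i$ and $m_1+\nu_1=m_2+\nu_2$.
\end{proof}

For instance, the Monge--Amp\`ere system of Laplace's equation has $n=1$. So an elliptic Monge--Amp\`ere system joined to it by a B\"acklund transformation with $\nu$-dimensional fibers is Darboux integrable on a dense open set after $\nu$ prolongations. The case $\nu=1$ is the elliptic counterpart of the forward direction of \cite[Theorem 1]{CI}, without the normality hypothesis.

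\subsection{An Example}

The following obstruction to a global quotient is modeled on the non-integrable Lie algebroids of Almeida and Molino \cite{AM}.

\begin{example}\label{ex:global}
The quadric $\{z_1^2+z_2^2+z_3^2=1\}\subset\C^3$ retracts onto $S^2$, whose area form extends to a holomorphic $2$-form. On the product $B$ of two such quadrics let $\Omega=\omega_1+\sqrt2\,\omega_2$, where $\omega_1,\omega_2$ are these forms on the two factors. The periods of $\Omega$ are real, so $\Im\Omega=d\beta$ for some real $1$-form $\beta$. On $M=B\times\R$, the distribution $\cD=\ker(dt-\beta)$, with $J$ lifted from $B$, is elliptic and Darboux integrable.

Locally $\Omega=d\alpha$ with $\alpha$ holomorphic. Then $E=\ker(dw-\alpha)$ on $B\times\C$ gives a quotient representation, with $G=\R$ translating $w$. Suppose there were a quotient representation over all of $M$. Its group would be $\R$ or $S^1$, since $M$ is simply connected. Let $\eta$ be the holomorphic $1$-form that annihilates $E$ and equals $1$ on the generator. By Proposition \ref{uniq}, $\Re\eta$ would be a connection whose curvature is a nonzero constant multiple of $\Re\Omega$. This is impossible, because the periods $4\pi(\mathbb Z+\sqrt2\,\mathbb Z)$ are not discrete.
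\end{example}

\section*{Remarks on the Hyperbolic Case}

Proposition \ref{const} depends on ellipticity. If $\phi(x)$ is smooth and vanishes exactly for $x\le0$, then $u_{xy}=\phi(x)e^u$ is the wave equation on one side of $x=0$ and is equivalent to Liouville's equation on the other. The rest of the argument does not depend on ellipticity, so it has an analytic hyperbolic version.

Let $\cD=\cD_+\oplus\cD_-$ be a real-analytic bracket-generating distribution on a connected manifold $M$, where $\cD_\pm$ are real of rank at least $2$ and $[\cD_+,\cD_-]\subset\cD$. Solutions are now maps with $\sigma_x=u^aX_a\in\cD_+$ and $\sigma_y=\bar u^bY_b\in\cD_-$, where the real functions $u$ and $\bar u$ are unrelated. Their jets consist of $\sigma(0)$ and the values $\partial_x^ju(0)$ and $\partial_y^j\bar u(0)$. The prolongation is $\mathbb P\cD_+\times_M\mathbb P\cD_-$; see \cite{Een}. Darboux integrability requires invariants of both $\cD_+$ and $\cD_-$.

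\begingroup
\setcounter{thm}{0}
\renewcommand{\thethm}{H}
\begin{thm}
Let $E_\pm$ be distributions on manifolds $N_\pm$, and let $p:N_+\times N_-\to M$ be smooth with $p_*E_\pm\subset\cD_\pm$. Suppose that the solutions $p(c_+(x),c_-(y))$, for integral curves $c_\pm$ of $E_\pm$, satisfy the jet condition of Definition \ref{Wdef}. Put $n=\dim N_++\dim N_--\dim M$. Then near every point $\cD$ is the quotient of a product of two distributions by a Lie algebra of symmetries of dimension at most $n$. Its $n$-th prolongation is Darboux integrable on a dense open set.
\end{thm}
\endgroup

\begin{proof}
We list the changes to the preceding proofs. Use real functions throughout, replace $z,\bar z$ by $x,y$, and treat barred and unbarred quantities as independent. Section \ref{ss:alg} is unchanged, and its two symmetric versions define ranks $r_\pm$.

In Proposition \ref{bound}, let $\zeta$ and $\bar\zeta$ be coordinates on $N_+$ and $N_-$, and replace $2q$ by $\dim N_++\dim N_-$. The proof gives $r_+\le\dim N_+$, and by symmetry $r_-\le\dim N_-$.

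In place of Proposition \ref{const}, note that the ideal of minors of maximal size is stable under the $X_a$ and $Y_b$, hence under all vector fields. It has analytic generators, so its zero set is open and closed. Thus $r_\pm$ are constant.

The construction in Theorem \ref{build} gives a transitive algebroid $L_+\oplus L_-$ and a group $G$ of dimension $r_++r_--\dim M\le n$. By the Frobenius theorem, $L_+$ and $L_-$ define a local product structure on $U\times G$. The inclusions $[L_\mp,\cD_\pm]\subset\cD_\pm\oplus L_\mp$ show that the lifts of $\cD_\pm$ come from bracket-generating distributions on the two factors.

Each generator of $G$ is a sum $Z_++Z_-$ of vector fields on the factors. If $Z_-=0$ on an open set, then $Z_+$ is vertical and $\nabla$-parallel there, so it vanishes, as in the last paragraph of the proof of Theorem \ref{build}. The same holds with the signs exchanged. So Lemma \ref{drop} applies to $\fg$ on each factor. After $n$ prolongations, $\fg$ is pointwise independent and transverse on a dense open subset of each factor. As in Lemma \ref{crit}, its first integrals on the two factors descend to the required Darboux invariants.
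\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} R. Almeida and P. Molino, \emph{Suites d'Atiyah et feuilletages transversalement complets}, C. R. Acad. Sci. Paris 300 (1985), 13--15.

\bibitem{AF} I. M. Anderson and M. E. Fels, \emph{B\"acklund transformations for Darboux integrable differential systems}, arXiv:1108.5443.

\bibitem{AFV} I. M. Anderson, M. E. Fels and P. J. Vassiliou, \emph{Superposition formulas for exterior differential systems}, Adv. Math. 221 (2009); arXiv:0708.0679.

\bibitem{Bony} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem{CI} J. N. Clelland and T. A. Ivey, \emph{B\"acklund transformations and Darboux integrability for nonlinear wave equations}, arXiv:0707.4408.

\bibitem{Een} P. T. Eendebak, \emph{Tangential symmetries of Darboux integrable systems}, arXiv:0712.3937.

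\bibitem{FI} M. E. Fels and T. A. Ivey, \emph{The geometry of Darboux-integrable elliptic systems}, arXiv:2409.19893.

\bibitem{FI2} M. E. Fels and T. A. Ivey, \emph{On the Darboux integrability of the constant mean curvature one equation for surfaces in hyperbolic 3 space}, arXiv:2607.15244.

\bibitem{Fliess} M. Fliess, \emph{R\'ealisation locale des syst\`emes non lin\'eaires, alg\`ebres de Lie filtr\'ees transitives et s\'eries g\'en\'eratrices non commutatives}, Invent. Math. 71 (1983), 521--537.

\bibitem{Goursat} E. Goursat, \emph{Le\c cons sur l'int\'egration des \'equations aux d\'eriv\'ees partielles du second ordre}, vol. 2, Hermann, 1898.

\bibitem{Kap} M. Kapranov, \emph{Free Lie algebroids and the space of paths}, Selecta Math. 13 (2007), 277--319.

\bibitem{LSS} A. N. Leznov, V. G. Smirnov and A. B. Shabat, \emph{The group of internal symmetries and the conditions of integrability of two-dimensional dynamical systems}, Theoret. Math. Phys. 51 (1982), 322--330.

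\bibitem{Mac} K. C. H. Mackenzie, \emph{General Theory of Lie Groupoids and Lie Algebroids}, Cambridge University Press, 2005.

\bibitem{McKay} B. McKay, \emph{Dual curves and pseudoholomorphic curves}, arXiv:math/0101017.

\bibitem{NW} A. Nijenhuis and W. B. Woolf, \emph{Some integration problems in almost-complex and complex manifolds}, Ann. of Math. 77 (1963), 424--489.

\bibitem{Nir} L. Nirenberg, \emph{A complex Frobenius theorem}, Seminars on Analytic Functions I, Princeton, 1957, 172--189.

\bibitem{Olver} P. J. Olver, \emph{Equivalence, Invariants, and Symmetry}, Cambridge University Press, 1995.

\bibitem{Sta} S. Ya. Startsev, \emph{On B\"acklund transformations preserving the Darboux integrability of hyperbolic equations}, arXiv:2609.06217.

\bibitem{ZMHS} A. V. Zhiber, R. D. Murtazina, I. T. Habibullin and A. B. Shabat, \emph{Characteristic Lie rings and integrable models in mathematical physics}, Ufa Math. J. 4 (2012), no. 3, 17--85.

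\end{thebibliography}
\end{document}
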